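\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Edir}{E^{\rm dir}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[The Alon Bound for Galois Covers]
{The Relativized Alon Bound for Galois Covers: Cayley Graphs of Every Degree
with Few Non-Alon Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a connected $d$-regular graph with $d\ge3$, and let $\epsilon>0$.
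We construct Galois covers of $B$, of arbitrarily large degree $n$, in which
all but $\exp((\log n)^{1-c})$ adjacency eigenvalues have absolute value at most
$2\sqrt{d-1}+\epsilon$. The exceptions all come from an intermediate Galois
cover with at most this many vertices.

In particular, in every degree there are Cayley graphs on $n$ vertices (1) that
satisfy Alon's bound apart from $n^{o(1)}$ eigenvalues, and (2) whose sets of up
to $n^{1-o(1)}$ vertices have asymptotically optimal spectral expansion. The main
tool is a deterministic norm bound for graphs twisted by operators that commute
up to local phases. It is proved by transposition, in place of a trace estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns Alon's eigenvalue bound for \emph{Galois} covers of a
fixed regular graph. Roughly speaking, we show that every connected $d$-regular
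graph, $B$, with $d\ge3$ has Galois covers of large degree $n$ in which all but
$n^{o(1)}$ adjacency eigenvalues are at most $2\sqrt{d-1}+\epsilon$ in absolute
value. When $B$ has one vertex, these covers are Cayley graphs.

Friedman proved Alon's conjecture on random regular graphs in \cite{Fri08}. In
\cite{Fri03} he conjectured the analogous bound for the new eigenvalues of a
random cover of any fixed graph. Friedman and Kohler proved this for regular
base graphs, and in \cite{FK} they found the order of magnitude of the failure
probability when the base is Ramanujan. Bordenave and Collins \cite{BC} proved
the conjecture for all base graphs, and the failure probability is analyzed
further in \cite{CGTV,Par}. The $\epsilon$ can be removed, with positive
probability, for random regular graphs \cite{HMY}, and on one side for suitable
covers \cite{HPS}.

Much less is known if the cover is required to be Galois. When $d-1$ is a prime
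power there are arithmetic families of Ramanujan Cayley graphs
\cite{LPS,Mar,Mor}. For the other degrees, starting with $d=7$, we know of no
large Cayley graphs that satisfy Alon's bound for arbitrarily small $\epsilon$.
Random Cayley graphs of ${\rm SL}_2(\FF_p)$ are expanders \cite{BG} and appear
numerically to satisfy the bound \cite{RS}; see \cite[Section~6]{vH} for related
open problems. The Cayley graphs of \cite{JMRW} have eigenvalues $d^{1/2+o(1)}$
as $d\to\infty$. The abelian lifts of \cite{ACKM,JMOPT} are Galois only over a
base that grows with the lift.

For general fixed $d$, the closest results known to us are density theorems of
Sarnak--Xue type \cite{GK,RS}. Even the full density hypothesis allows
$n^{1-c(\epsilon)}$ eigenvalues beyond Alon's bound, where $c(\epsilon)\to0$ as
$\epsilon\to0$. The difficulty is a shortage of randomness. A group of order $n$
has only $n^r$ tuples of $r$ elements, so a word-by-word trace estimate is useful
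only up to length $O(\log n)$, whereas one needs length $C(\epsilon)\log n$ with
$C(\epsilon)\to\infty$.

Our way around this is a deterministic estimate. Put unitary matrices $U_e$ on
the edges of a graph of large girth, so that two of them commute unless the edges
are close, in which case they commute up to a scalar. Transposing a sum of
products $U_{e_1}\cdots U_{e_\ell}$ over walks does not change its norm. If we
then restore the order of the factors, we get a sum of the same shape in which
each walk carries a phase. This phase is, up to a correction that we control, a
product of local terms. Such phases can be chosen to force square root
cancellation \emph{whatever} the matrices are. Anticommutation was used by Huang
\cite{Hua} to sign the hypercube, where it acts through cycles of length four; we
have not seen the present mechanism elsewhere. To obtain a Galois cover we build
a large invariant vector space of such commutation relations, in which every
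nonzero element is good.

We do not eliminate the exceptional eigenvalues. We prove no bound on them, and
in particular we do not claim that our graphs are expanders. The existence of
Cayley graphs of every degree with no nontrivial exception remains open, and we
do not treat irregular base graphs.

Here is the plan of the article. Section~\ref{se_defs} fixes definitions, and
Section~\ref{se_main} states the theorems. Section~\ref{se_transpose} proves the
transposition bound, and Section~\ref{se_table} finds suitable phases.
Sections~\ref{se_girth} and~\ref{se_code} construct an auxiliary cover and a code
on it. Section~\ref{se_proof} combines these to prove the main theorem.

\section{Review of the Main Definitions}\label{se_defs}

Throughout, $d\ge3$ is fixed and
\[
q=d-1,\qquad \rho=2\sqrt q .
\]

\subsection{Graphs, Walks, and Galois Covers}

As in \cite{FK}, a graph $G$ has vertices $V_G$, directed edges $\Edir_G$, and an
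involution $e\mapsto\bar e$ that reverses edges. Multiple edges, whole-loops, and
half-loops ($\bar e=e$) are allowed. We write $e^-,e^+$ for the tail and head of
$e$, and $A_G$ for the adjacency matrix. A walk $w=(e_1,\ldots,e_\ell)$ is
\emph{non-backtracking}, or \emph{NB}, if $e_{t+1}\ne\bar e_t$ for all $t$; its
reverse is $w^{-1}$. The \emph{girth} is the least positive length of a closed NB
walk. The subgraph induced on $S\subset V_G$ is $G[S]$. All graphs are finite,
except for universal covers.

A connected $d$-regular graph is a quotient $B=\Gamma\backslash T$, where $T$ is
the $d$-regular tree and $\Gamma$ acts freely on $V_T$. The group $\Gamma$ is a
free product of copies of $\ZZ$ and $\ZZ/2$, and so is residually finite. The
connected \emph{Galois covers} of $B$ are the graphs $N\backslash T$ with $N$
normal of finite index in $\Gamma$. Residual finiteness gives such covers of
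arbitrarily large girth. If $B$ has one vertex, then $N\backslash T$ is a Cayley
graph of $\Gamma/N$.

The \emph{new eigenvalues} of a covering map $X\to Y$ are those of $A_X$ on the
functions that sum to zero on each fibre.

\subsection{Connections}

A \emph{connection} on $G$ assigns a unitary operator $U_e$ on a
finite-dimensional Hilbert space to each $e\in\Edir_G$, with
$U_{\bar e}=U_e^{-1}$. Put $U_w=U_{e_1}\cdots U_{e_\ell}$. The twisted adjacency
and Hashimoto operators are
\[
(A_U\xi)(v)=\sum_{e^-=v}U_e\,\xi(e^+),\qquad
(H_U\psi)(e)=\sum_{e':\ (e,e')\text{ is NB}}U_{e'}\,\psi(e').
\]
The operator $A_U$ is self-adjoint, and $\|A_U\|\le\|A_G\|$.

\subsection{Two Standard Estimates}

\begin{lemma}\label{le_small}
Let $X\to Y$ be a covering map of $d$-regular graphs, of degree $n$, whose new
eigenvalues have absolute value at most $\lambda$. Then
$\|A_{X[S]}\|\le\lambda+d(\#S)/n$ for all $S\subset V_X$.
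\end{lemma}
\begin{proof}
By Cauchy--Schwarz, the projection of a unit vector supported on $S$ onto the
functions constant on fibres has squared norm at most $(\#S)/n$.
\end{proof}

The next lemma is one direction of the Ihara--Bass formula.

\begin{lemma}\label{le_ihara}
Let $U$ be a connection on a graph of maximum degree at most $d$. If $\nu>1$ and
$H_U$ has spectral radius at most $\nu$, then $\|A_U\|\le\nu+q/\nu$.
\end{lemma}
\begin{proof}
Let $D$ be the degree matrix and $Q(z)=z^2I-zA_U+D-I$, with $z$ real and
$|z|>\nu$. If $Q(z)\xi=0$, then $\psi(e)=z\xi(e^+)-U_e^{-1}\xi(e^-)$ satisfies
$H_U\psi=z\psi$, so $\psi=0$. Comparing $e$ with $\bar e$ gives
$(z^2-1)\xi(e^+)=0$, and at an isolated vertex $Q(z)\xi=0$ says the same. Hence
$Q(z)$ is invertible, and it is positive definite by continuity from
$z=\pm\infty$. Letting $z\to\pm\nu$ gives $\pm\nu A_U\le(\nu^2+q)I$.
\end{proof}

\section{The Main Theorems in this Article}\label{se_main}

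\subsection{Results from Earlier Work}

We use the matrix Chernoff bound \cite[Theorem~1.1]{Tro} in the following form.
If $X_j$ are independent random $N\times N$ matrices with $0\le X_j\le\tau I$ and
$\|\sum_j\EE X_j\|\le\mu$, then for $t\ge\mu$
\begin{equation}\label{eq_chernoff}
\Prob\Bigl[\,\Bigl\|\sum\nolimits_jX_j\Bigr\|\ge t\Bigr]\le N(e\mu/t)^{t/\tau}.
\end{equation}

For a prime $p\ge7$ let $\Sigma={\rm PSL}_2(\FF_p)$, which has order
$p(p^2-1)/2$. It has at most $p$ irreducible complex representations, and the
nontrivial ones have dimension between $(p-1)/2$ and $p+1$. The centralizer of
any $h\ne1$ has order at most $p+1$. Hence every nontrivial irreducible character
satisfies
\begin{equation}\label{eq_char}
|\chi(h)|\le\sqrt{p+1}\le 3p^{-1/2}\chi(1)\qquad(h\ne1).
\end{equation}

\subsection{Main Result}

\begin{theorem}\label{th_main}
Let $B$ be a connected $d$-regular graph with $d\ge3$, and let $\epsilon>0$.
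There is a $c>0$ such that for infinitely many $n$ there are covering maps
$X\to Y\to B$, with $X$ and $Y$ connected and Galois over $B$, and with $X\to B$
of degree $n$, for which
\begin{enumerate}
\item $\#V_Y\le\exp\bigl((\log n)^{1-c}\bigr)$, and
\item every new eigenvalue of $X\to Y$ has absolute value at most
$2\sqrt{d-1}+\epsilon$.
\end{enumerate}
The girth of $X$ tends to infinity with $n$.
\end{theorem}

The constant $2\sqrt{d-1}$ is optimal, since by Serre's form of the
Alon--Boppana theorem a positive proportion of the eigenvalues of $X$ exceed any
smaller number.

\begin{corollary}\label{co_cayley}
For every $d\ge3$ there are connected $d$-regular Cayley graphs $X_i$ on
$n_i\to\infty$ vertices, and numbers $\delta_i\to0$, such that
\begin{enumerate}
\item at most $n_i^{\delta_i}$ eigenvalues of $X_i$, counted with multiplicity,
exceed $2\sqrt{d-1}+\delta_i$ in absolute value, and
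\item every set of at most $n_i^{1-\delta_i}$ vertices induces a subgraph of
spectral radius at most $2\sqrt{d-1}+\delta_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $B$ be a bouquet of $d$ half-loops and $\epsilon=1/i$. Take $n$ so large that
$\#V_Y\le n^{1/i}$ and $dn^{-1/i}\le1/i$. Set $\delta_i=2/i$ and use
Lemma~\ref{le_small}.
\end{proof}

\subsection{A Deterministic Result}

The simplest case of our method uses no randomness and assumes no expansion.

\begin{theorem}\label{th_explicit}
Fix $c_0>0$. Let $G$ be any $d$-regular graph on $N$ vertices of girth at least
$c_0\log N$. The explicit connection $U$ of Subsection~\ref{su_explicit}, which
consists of monomial matrices of size $(2q)^{dN/2}$, satisfies
\[
\|A_U\|\le2\sqrt{d-1}+O(\log\log N/\log N).
\]
\end{theorem}

\section{Local Commutation Relations and Transposition}\label{se_transpose}

In this section we prove our main estimate. Fix integers $b,m\ge2$ and put
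$\zeta=e^{2\pi i/b}$.

\subsection{Windows and Weyl Connections}\label{su_weyl}

\begin{definition}
A \emph{window} is an NB walk of length $2m$, and its \emph{centre} is its middle
vertex. A \emph{phase function} on a graph is a map $\theta$ from its windows to
$\ZZ/b$ with $\theta(u^{-1})=-\theta(u)$.
\end{definition}

No window is its own reverse, since it would backtrack at its centre.

Let $Z$ be a $d$-regular graph without half-loops. Let $C_1(Z)$ be the group of
functions $x\colon\Edir_Z\to\ZZ/b$ with $x(\bar e)=-x(e)$. We identify an edge $e$
with $\delta_e-\delta_{\bar e}$, and a walk with the sum of its edges. A phase
function on $Z$ defines a bilinear form
\[
\omega_\theta(x,y)=\sum_{\text{windows }u=(e_1,\ldots,e_{2m})}
\theta(u)\,x(e_1)\,y(e_{2m}).
\]
Pairing $u$ with $u^{-1}$ shows that $\omega_\theta(x,x)=0$.

Now suppose that we are given covering maps $\phi_1,\ldots,\phi_P\colon G\to Z$
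and phase functions $\theta_1,\ldots,\theta_P$ on $Z$. Give $C=C_1(Z)^P$ the
alternating form $\omega=\bigoplus_i\omega_{\theta_i}$. For an edge $e$, a window
$u$, and a walk $w=(e_1,\ldots,e_\ell)$ in $G$, put
\begin{gather*}
h(e)=(\phi_1e,\ldots,\phi_Pe)\in C,\qquad
\theta(u)=\sum_i\theta_i(\phi_iu),\\
h(w)=\sum_th(e_t),\qquad a(w)=\sum_{s<t}\omega\bigl(h(e_s),h(e_t)\bigr).
\end{gather*}
The operators $W_x\delta_y=\zeta^{\omega(x,y)}\delta_{x+y}$ on $\ell^2(C)$ satisfy
$W_xW_y=\zeta^{\omega(x,y)}W_{x+y}$. The \emph{Weyl connection} on $G$ is
$U_e=W_{h(e)}$. It satisfies
\begin{equation}\label{eq_weyl}
U_w=\zeta^{a(w)}W_{h(w)}=\zeta^{2a(w)}\,U_{e_\ell}\cdots U_{e_1}.
\end{equation}

Let $\mu$ be an NB walk of length $m-1$ in $G$. Consider the NB walks $x\mu y$ in
which $x$ and $y$ have length $m$; there are $q^m$ choices of $x$ and,
independently, $q^m$ choices of $y$. Such a walk contains $m$ windows
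$u_1,\ldots,u_m$, where $u_i$ starts with the $i$-th edge and has the $i$-th
vertex of $\mu$ as its centre. Define a $q^m\times q^m$ matrix by
\begin{equation}\label{eq_M}
M_\mu(x,y)=\zeta^{2(\theta(u_1)+\cdots+\theta(u_m))}.
\end{equation}

\begin{theorem}\label{th_transpose}
In the above setting, let $L\ge2m$ and $J\ge2$ be integers, and suppose that $Z$
has girth greater than $5L$. Let $G'$ be an induced subgraph of $G$, and let
$\Theta\ge1$ satisfy $\|M_\mu\|\le\Theta$ for all $\mu$ in $G'$. Then the Hashimoto
operator of the Weyl connection restricted to $G'$ has spectral radius at most
\[
\Theta^{1/m}\Bigl((\#V_G)^2\,(L^4d^{40m})^{PJ^2}\Bigr)^{1/((J-1)L)}.
\]
\end{theorem}

\subsection{The Interaction of Two Blocks}

We first deal with the terms of $a(w)$ that arise when a walk comes back near
itself. Call a function of an NB walk $(e_1,\ldots,e_\ell)$ of a given length
\emph{elementary} if it has the form $\prod_t\alpha_t(e_t)$ with all
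$|\alpha_t|\le1$. A function of a pair of walks is elementary if it is a product
of an elementary function of each. The \emph{cost} of a function is the infimum
of $\sum_j|c_j|$ over its expressions as $\sum_jc_jF_j$ with $F_j$ elementary.
Cost is subadditive and submultiplicative, and does not increase on pulling back
along a covering map.

\begin{lemma}\label{le_cost}
Let $L\ge2m$, let $Z$ have girth greater than $5L$, and let $\theta$ be a phase
function on $Z$. On pairs of NB walks $x,y$ of given positive lengths at most
$L$, the function $\zeta^{2\omega_\theta(x,y)}$ has cost at most $L^4d^{40m}$.
\end{lemma}
\begin{proof}
Number the $d$ edges leaving each vertex, and \emph{label} $e$ by the numbers of
$e$ and $\bar e$. A walk is determined by its labels and any one of its vertices.
Write $x_s$ for the $s$-th edge of $x$, and $x(s)$ for the vertex reached after
$s$ steps.

Call $x,y$ \emph{close} if their vertex sets are at distance at most $2m-2$. If
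they are not close, then $\omega_\theta(x,y)=0$. If they are close, then $x$, $y$,
and all windows meeting $x$ lie in a ball of radius $2L$, which is a tree. There
are then two cases.
\begin{enumerate}
\item The walks meet in a common segment, possibly a single vertex. Let
$x(s_1)=y(t_1)$ and $x(s_2)=y(t_2)$ be its ends, with $s_1\le s_2$, and let the
\emph{bridge} be the empty walk.
\item The walks are disjoint. Let the \emph{bridge} be the shortest path from $x$
to $y$, and let $x(s_1)=x(s_2)$ and $y(t_1)=y(t_2)$ be its ends.
\end{enumerate}
The \emph{type} of a close pair consists of $s_1,s_2,t_1,t_2$, the labels of the
bridge, and, for $j=1,2$, the labels of the edges of $x$ within $2m$ steps of
$x(s_j)$ and of the edges of $y$ within $2m$ steps of $y(t_j)$. There are at most
$(L+1)^4d^{36m}$ types.

Fix a type that occurs. For a vertex $v$, let $F(v)$ be the end of the walk from
$v$ that has the labels of the bridge, if there is one. A pair has the given type
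exactly when it carries the prescribed labels and $y(t_j)=F(x(s_j))$ for
$j=1,2$. Indeed, these conditions make the pair close. In a tree, whether a path
is the bridge, or a common vertex is an end of the common segment, depends only
on which of the adjacent edges coincide, and the labels record this.

The conditions on labels are elementary. For independent random signs
$\varepsilon(v)$ we have
\[
\mathbf 1\bigl[y(t_j)=F(x(s_j))\bigr]
=\EE\bigl[\varepsilon(y(t_j))\,\varepsilon(F(x(s_j)))\bigr],
\]
where the right side is read as $0$ if $F(x(s_j))$ is undefined. So the indicator
of the type has cost at most $1$.

Now write $\omega_\theta(x,y)=\sum_{s,t}\omega_\theta(x_s,y_t)$. The terms with both
edges in the common segment sum to zero, because the form is alternating. In any
other nonzero term, $x_s$ and $y_t$ are, up to orientation, the end edges of a
window. This window passes through $x(s_j)$ and $y(t_j)$ for $j=1$ or $j=2$. So
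both edges are within $2m$ steps of these vertices, and are determined by the
type and by $x(s_j)$. Hence on pairs of the given type
\[
\zeta^{2\omega_\theta(x,y)}=\beta_1(x(s_1))\,\beta_2(x(s_2))
\]
for some functions $\beta_1,\beta_2$ of absolute value at most $1$. Writing
$\zeta^{2\omega_\theta}-1$ as a sum over types, we find that the cost of
$\zeta^{2\omega_\theta}$ is at most $1+2(L+1)^4d^{36m}\le L^4d^{40m}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th_transpose}}

\begin{proof}[Proof of Theorem~\ref{th_transpose}]
Choose $\ell=2m-1+Km$, with $K$ an integer, so that $(J-1)L\le\ell\le JL$. Let $H$
be the Hashimoto operator in question. Each of its block entries
$(H^\ell)_{e,e'}$ has the form $\sum_w\alpha(w)U_w$. Here $w$ runs over the NB
walks of length $\ell$ in $G'$, and $\alpha$ is the elementary function that
requires $(e,e_1)$ to be NB and $e_\ell=e'$. Transposition preserves the operator
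norm, so \eqref{eq_weyl} gives
\begin{equation}\label{eq_transpose}
\Bigl\|\sum_w\alpha(w)U_w\Bigr\|
=\Bigl\|\sum_w\alpha(w)\,\zeta^{2a(w)}\,
U_{e_1}^{\sf T}\cdots U_{e_\ell}^{\sf T}\Bigr\|.
\end{equation}

Cut $w$ into at most $J$ consecutive blocks $w_1,w_2,\ldots$, each of length $L$
except that the last may be shorter. Suppose that $s<t$ lie in the same block or
in adjacent blocks. By the girth assumption,
$\omega_{\theta_i}(\phi_ie_s,\phi_ie_t)$ equals $\theta_i(\phi_i(e_s,\ldots,e_t))$ if
$t-s=2m-1$, and equals $0$ otherwise. Every window of $w$ lies within two adjacent
blocks. Therefore
\[
a(w)=a_0(w)+\sum_{i=1}^P\ \sum_{j+2\le j'}
\omega_{\theta_i}(\phi_iw_j,\phi_iw_{j'}),
\quad\text{where}\quad
a_0(w)=\sum_{\text{windows }u\text{ of }w}\theta(u).
\]
By Lemma~\ref{le_cost}, $\alpha\,\zeta^{2(a-a_0)}$ has cost at most
$(L^4d^{40m})^{PJ^2/2}$. An elementary function can be absorbed into the
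operators. So \eqref{eq_transpose} is at most this cost times the largest norm of
a sum
\begin{equation}\label{eq_local}
\sum_w\zeta^{2a_0(w)}\,V_{1,e_1}V_{2,e_2}\cdots V_{\ell,e_\ell},
\end{equation}
where the $V_{t,e}$ are arbitrary contractions.

Let $\Omega$ be the set of NB walks of length $2m-1$ in $G'$. Define a matrix
$\mathcal T$ indexed by $\Omega$ by $\mathcal T(x\mu,\mu y)=M_\mu(x,y)$, with all
other entries $0$. Each element of $\Omega$ can be written in one way as $x\mu$
and in one way as $\mu y$. So, after permuting rows and columns, $\mathcal T$ is
a direct sum of submatrices of the $M_\mu$, and $\|\mathcal T\|\le\Theta$.

A walk $w$ is the same as a sequence of $K+1$ elements of $\Omega$, each
overlapping the next in $m-1$ edges, and each window of $w$ belongs to exactly
one of the $K$ transitions. Hence \eqref{eq_local} equals
\[
\mathbf r\,(\mathcal T\otimes I)D_1\,(\mathcal T\otimes I)D_2\cdots
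(\mathcal T\otimes I)D_K\,\mathbf c .
\]
Here the row $\mathbf r$ holds the products of the first $2m-1$ contractions, the
block diagonal contraction $D_j$ holds the products of the $m$ contractions added
in the $j$-th transition, and $\mathbf c$ is a column of identity operators. So
\eqref{eq_local} has norm at most
$(\#\Omega)\Theta^K\le(\#V_G)d^{2m-1}\Theta^{\ell/m}$.

Finally, $\|H^\ell\|$ is at most $d(\#V_G)$ times the largest norm of a block
entry. Thus $\|H^\ell\|\le(\#V_G)^2(L^4d^{40m})^{PJ^2}\Theta^{\ell/m}$, and we take
$\ell$-th roots.
\end{proof}

\subsection{Proof of Theorem~\ref{th_explicit}}\label{su_explicit}

Take $b=2q$, $m=2$, $P=1$, and $Z=G$ with $\phi_1$ the identity. From each pair
$\{v,v^{-1}\}$ of NB walks of length two choose one, $v$. Number by
$0,\ldots,q-1$ the edges that can precede $v$, and also those that can follow it.
If $e$ and $e'$ have numbers $j$ and $j'$, set $\theta(eve')=jj'$, and give the
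reverse window the opposite value. Let $U$ be the Weyl connection.

\begin{proof}[Proof of Theorem~\ref{th_explicit}]
We have
$M_\mu(x_1x_2,y_1y_2)=\zeta^{2\theta(x_1x_2\mu y_1)}\zeta^{2\theta(x_2\mu y_1y_2)}$.
Thus $M_\mu$ is a product of two matrices, with intermediate index $(x_2,y_1)$.
Up to permutations, each is a direct sum of the $q\times q$ Fourier matrices
$(e^{\pm2\pi ijj'/q})$. Hence $\|M_\mu\|\le q$. Apply Theorem~\ref{th_transpose}
with $G'=G$, with $L$ of order $\log N$, and with $J$ of order
$(\log N/\log\log N)^{1/2}$. The spectral radius of $H_U$ is at most
$e^\eta\sqrt q$, where $\eta=O((\log\log N/\log N)^{1/2})$. By
Lemma~\ref{le_ihara}, $\|A_U\|\le\rho\cosh\eta$.
\end{proof}

\section{A Table of Phases}\label{se_table}

For Theorem~\ref{th_main} we need a large linear family of phases, all of which
make the matrices \eqref{eq_M} small. From now on $b=5$, and
$\langle\cdot,\cdot\rangle$ denotes the dot product when applied to vectors over
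$\FF_5$.

\begin{lemma}\label{le_table}
Let $B$ be $d$-regular, $m\ge2$, and $5^{k'm}>(\#\Edir_B)q^{2m}$. There is a map
$\tau$ from the windows of $B$ to $\FF_5^{k'}$, with $\tau(u^{-1})=-\tau(u)$, that
has the following property. For every NB walk $\mu$ of length $m-1$ in $B$, and
all nonzero $s_1,\ldots,s_m\in\FF_5^{k'}$, the matrix
\[
M(x,y)=\zeta^{2\sum_i\langle s_i,\tau(u_i)\rangle},
\]
with $x,y,u_i$ as in \eqref{eq_M}, has norm at most $40k'm^3q^{m/2}$.
\end{lemma}
\begin{proof}
Choose $\tau$ uniformly and independently on each \emph{class} $\{u,u^{-1}\}$.
Fix $\mu$ and the $s_i$, and expand $\EE\tr(MM^*)^t$. A term involves the $2t$
entries
\[
(x^1,y^1),\ (x^2,y^1),\ (x^2,y^2),\ \ldots,\ (x^t,y^t),\ (x^1,y^t),
\]
each of which has $m$ windows. If some class occurs exactly once, then the term
has expectation zero, because the $s_i$ are nonzero. So it suffices to count the
terms with at most $tm$ distinct classes.

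There are $q^m$ choices of $x^1$. Each of the first $2t-1$ entries then introduces
one more row or column. Consider an entry $x\mu y=(e_1,\ldots,e_{3m-1})$ that
introduces the row $x$, so that $e_j$ is already known for $j>m$; columns are
treated symmetrically. Let $i$ be least such that the class of $u_i$ occurs in an
earlier entry or is the class of some $u_{i'}$ with $i'>i$. Put $i=m+1$ if there
is none. We record $i$, the position of that other occurrence, and its relative
orientation. There are at most $8tm^2$ possible records.

The record determines $e_i,\ldots,e_m$. This is clear if the other occurrence is
in an earlier entry. If $u_i=u_{i'}$, then $e_j=e_{j+i'-i}$ for $i\le j\le m$, which
determines these edges in decreasing order of $j$. If $u_i=u_{i'}^{-1}$, then
$e_j=\bar e_{i+i'+2m-1-j}$ for $i\le j\le m$, and the index on the right exceeds
$m$.

There are at most $q^{i-1}$ choices for $e_1,\ldots,e_{i-1}$. The windows
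$u_1,\ldots,u_{i-1}$ belong to $i-1$ distinct classes that occur in no earlier
entry. So the exponents $i-1$ sum to at most $tm$ over the whole term, and
\[
\EE\|M\|^{2t}\le\EE\tr(MM^*)^t\le q^m(8tm^2)^{2t}q^{tm}.
\]
Take $t=k'm$. By Markov's inequality, $\|M\|>40k'm^3q^{m/2}$ with probability at
most $q^m5^{-2k'm}$. There are at most $(\#\Edir_B)q^m5^{k'm}$ choices of $\mu$ and
the $s_i$, so the union bound finishes the proof.
\end{proof}

\section{Galois Covers of Graphs of Large Girth}\label{se_girth}

A nonzero member of our family of phases will vanish on a small set of vertices.
To handle such sets we need a cover in which all small sets expand well, and
whose deck group has a bounded number of orbits. There is enough randomness for
this if we work over a base of large girth. The proof below sets aside a sparse
set of edges and uses their randomness afresh, in the spirit of the local
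resampling of \cite{BHY}.

\begin{lemma}\label{le_cover}
For every $\epsilon>0$ there is a $g_0$ with the following property. Let $Z_0$ be
a connected $d$-regular graph of girth at least $g_0$. For every sufficiently
large prime $p$ there is a connected Galois cover $Z\to Z_0$, with group
$\Sigma={\rm PSL}_2(\FF_p)$, whose new eigenvalues have absolute value at most
$\rho+\epsilon$ and whose girth exceeds $2s$, where
$s=\lfloor\log p/(4\log3d)\rfloor$.
\end{lemma}

We may assume that $\rho+\epsilon<d$, so that connectedness follows from the
eigenvalue bound. Write $V_0=V_{Z_0}$. Choose independent uniform elements
$\sigma(e)\in\Sigma$ on the edges of $Z_0$, subject to
$\sigma(\bar e)=\sigma(e)^{-1}$. Let $Z$ have vertex set $V_0\times\Sigma$, with
edges from $(e^-,h)$ to $(e^+,h\sigma(e))$. The group $\Sigma$ acts on $Z$ by left
multiplication. The new eigenvalues are those of the operators $A_U$ with
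$U_e=\varrho(\sigma(e))$, for $\varrho$ a nontrivial irreducible representation.

\subsection{The Girth}

This argument is from \cite{GHSSV}. Let $w$ be a nontrivial reduced word of length
$j$. Evaluate it on $2\times2$ matrices, using adjugates for inverses. Its upper
right entry is a polynomial of degree at most $j$. This polynomial is not zero.
Otherwise $w$, and all its conjugates, would be triangular on all tuples over
$\FF_p(t)$, so $w$ would be a law in ${\rm PSL}_2(\FF_p(t))$, which contains a
nonabelian free group.

By the Schwartz--Zippel lemma the polynomial vanishes at a uniform point with
probability at most $j/p$. A uniform matrix has nonzero square determinant with
probability at least $1/3$, and in that case represents a uniform element of
$\Sigma$. Hence $w=1$ on uniform elements of $\Sigma$ with probability at most
$3^jj/p$. As $(3d)^{2s}\le p^{1/2}$, a sum over closed NB walks shows that $Z$ has
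girth greater than $2s$ with probability $1-O(s^2p^{-1/2})$.

\subsection{Constants and Layers}

For $\rho+\epsilon\le|\lambda|\le d$, let $\gamma$ be the root of
$\lambda=q\gamma+1/\gamma$ with $|\gamma|<q^{-1/2}$. Then
\begin{equation}\label{eq_c2}
\bigl|(1+\gamma^2)\lambda-2\gamma d\bigr|
=\frac{(1-\gamma^2)(1-q\gamma^2)}{|\gamma|}\ge c_2
\end{equation}
for some $c_2=c_2(d,\epsilon)\in(0,1)$. Put $\eta=c_2/(24d)$. Choose $L_0$ and $C_0$
so that, for all such $\lambda$, the polynomial
$f(x)=\sum_{j<L_0}x^j/\lambda^{j+1}$ satisfies
\[
|f(x)-(\lambda-x)^{-1}|\le\eta\ \text{ for }|x|\le\rho+\epsilon/2,
\qquad |f(x)|\le C_0\ \text{ for }|x|\le d .
\]
By greedy colouring, partition the edges of $Z_0$ into at most $K_0=K_0(d,L_0)$
\emph{layers}, so that distinct edges of a layer are at distance greater than
$L_0$. Put
\[
\kappa=\frac{\rho}{\rho+\epsilon/2},\qquad
c_1=\frac{\log(1/\kappa)}{4\log3d},\qquad \tau_0=\kappa^{g_0-2}.
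\]
None of $c_1,c_2,L_0,C_0,K_0$ depends on $Z_0$. We choose $g_0>2L_0+1$ so large that
\begin{equation}\label{eq_g0}
4K_0(1+C_0)^2\sqrt{\tau_0/c_1}<c_2/2 .
\end{equation}

\subsection{The Probability Bound}

Fix $\varrho$, of dimension $D$, and a layer $F$. Let $A_F$ be the part of $A_U$
that comes from $F$, and put $A_0=A_U-A_F$. Let $\Pi$ be the spectral projection of
$A_0$ for $|x|>\rho+\epsilon/2$, and let $\Pi_v\xi=(\Pi\xi)(v)\in\CC^D$.

Condition on the $\sigma(e)$ with $e\notin F$; these determine $\Pi$. Assume that
the part of $Z$ lying over $Z_0\setminus F$ has girth greater than $2s$. We have
$\Pi\le(\rho+\epsilon/2)^{-2j}A_0^{2j}$ for all $j$, and at each vertex at most
$\rho^{2j}$ closed walks of length $2j$ reduce to the empty walk. Taking the largest
$j$ with $2j<g_0$ gives
\[
\|\Pi_v\|^2\le\tau_0\qquad\text{for all }v\in V_0 .
\]
Taking $j=s$ and using \eqref{eq_char} gives, for large $p$,
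\[
\rank\Pi\le(\#V_0)D\,
\frac{\rho^{2s}+3p^{-1/2}d^{2s}}{(\rho+\epsilon/2)^{2s}}
\le4(\#V_0)D\kappa^{2s}\le Dp^{-c_1}.
\]

Orient the edges of $F$. For $e\in F$ let $R_e$ be the projection onto the range
of $\Pi_{e^-}$, and put $X_e=\Pi_{e^+}^*U_e^*R_eU_e\Pi_{e^+}$. These matrices are
independent, and $0\le X_e\le\tau_0I$. By Schur's lemma,
$\EE[U_e^*R_eU_e]=(\rank R_e/D)I\le p^{-c_1}I$. Since $F$ is a matching,
$\sum_e\Pi_{e^\pm}^*\Pi_{e^\pm}\le I$, and so $\|\sum_e\EE X_e\|\le p^{-c_1}$. By
\eqref{eq_chernoff}, $\|\sum_eX_e\|\le4\tau_0/c_1$ except with probability
$O(p^{-3})$.

Now $\Pi A_F\Pi$ is the sum of $\sum_e\Pi_{e^-}^*R_eU_e\Pi_{e^+}$ and its adjoint. By
Cauchy--Schwarz each has norm at most $\|\sum_eX_e\|^{1/2}$. Hence
\begin{equation}\label{eq_layer}
\|\Pi A_F\Pi\|\le4\sqrt{\tau_0/c_1}.
\end{equation}
There are at most $K_0p$ pairs $(\varrho,F)$. So with probability tending to $1$,
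the graph $Z$ has girth greater than $2s$ and \eqref{eq_layer} holds for all of
them.

\subsection{Proof of Lemma~\ref{le_cover}}

\begin{proof}[Proof of Lemma~\ref{le_cover}]
Fix such a $Z$. Suppose that $A_U\xi=\lambda\xi$ with $\|\xi\|=1$ and
$|\lambda|>\rho+\epsilon$. Fix a layer $F$, and let $1_F$ denote restriction to the
endpoints of its edges. Then $A_F=1_FA_F1_F$ and $A_F^2=1_F$. From
$(\lambda-A_0)\xi=A_F\xi$ we get
\[
\xi=f(A_0)A_F\xi+\Pi\xi'+r,\qquad
\xi'=\xi-f(A_0)A_F\xi,\qquad \|r\|\le\eta\|1_F\xi\|,
\]
and $\|\xi'\|\le1+C_0$.

In $Z_0\setminus F$, the ball of radius $L_0$ about an endpoint of $F$ contains no
other endpoint. It is the ball about the root of the infinite tree in which every
vertex has $q$ children. The spectral measure of that root is supported on
$[-\rho,\rho]$, and the integral of $(\lambda-x)^{-1}$ against it is $\gamma$. Hence
$1_Ff(A_0)1_F=\gamma'1_F$ for a scalar $\gamma'$ with $|\gamma'-\gamma|\le\eta$.

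It follows that $\psi=1_F\xi-\gamma A_F\xi$ differs from $1_F\Pi\xi'$ by at most
$2\eta\|1_F\xi\|$ in norm. Also $\|\psi\|\le2\|1_F\xi\|$. By \eqref{eq_layer},
\[
|\langle\psi,A_F\psi\rangle|
\le4(1+C_0)^2\sqrt{\tau_0/c_1}+12\eta\|1_F\xi\|^2 .
\]
On the other hand,
\[
\langle\psi,A_F\psi\rangle=(1+\gamma^2)\langle\xi,A_F\xi\rangle-2\gamma\|1_F\xi\|^2 .
\]
Sum over the layers, using $\sum_FA_F=A_U$ and $\sum_F1_F=dI$. By \eqref{eq_g0} we
get $|(1+\gamma^2)\lambda-2\gamma d|<c_2/2+12\eta d=c_2$, which contradicts
\eqref{eq_c2}.
\end{proof}

\section{An Invariant Code}\label{se_code}

The next lemma is a Gilbert--Varshamov argument for group codes, as in
\cite{BM}. Its first step is the uncertainty inequality of \cite{Mes}.

\begin{lemma}\label{le_code}
Let $V_0$ be a finite set and $0<\beta<1$. There is a $k_0$ such that the following
holds for all $k\ge k_0$ and all primes $p\ge7$ with $p\equiv2\pmod5$. There is a
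vector space $\cC$ of functions $V_0\times\Sigma\to\FF_5^k$, invariant under left
translation by $\Sigma$ and of dimension $\lfloor\beta k/8\rfloor(\#\Sigma)$, each
of whose nonzero elements vanishes at fewer than $\beta(\#V_0)(\#\Sigma)$ points.
\end{lemma}
\begin{proof}
Identify $\cA=\FF_5[\Sigma]$ with the functions $\Sigma\to\FF_5$. This algebra is
semisimple, since $5\nmid\#\Sigma$. Put $K=\lfloor\beta k/8\rfloor$. Let $\Phi$ be a
uniform random matrix over $\cA$ with $K$ rows and with columns indexed by
$V_0\times\{1,\ldots,k\}$. Put $\cC=\{a\Phi:a\in\cA^K\}$, which is invariant. Fix
$a\ne0$. The components of $a\Phi$ are independent and uniform in the right ideal
$I_a=\sum_ja_j\cA$. Let $D=\dim I_a$.

The evaluations at the points of $\Sigma$ span the dual of $I_a$. Choose $D$ points
that give a basis. Every right translate of this set also gives a basis.
Averaging over translates, a subspace of dimension $j$ of the dual contains the
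evaluations at no more than $(j/D)(\#\Sigma)$ points.

Fix $z\in V_0$ and put $t=\lceil\beta D/2\rceil$. Call a $t$-tuple of points
\emph{independent} if its evaluations are. If $a\Phi$ has at least
$\beta(\#\Sigma)$ zeros in $\{z\}\times\Sigma$, then these zeros include at least
$(\beta(\#\Sigma)/2)^t$ independent tuples. A given independent tuple consists of
zeros with probability $5^{-kt}$. By Markov's inequality, this event has
probability at most
\[
(2\cdot5^{-k}/\beta)^t\le5^{-\beta kD/4},
\]
provided that $5^{k/2}\ge2/\beta$.

Next we count the right ideals of dimension $D$. There are at most $p$ nontrivial
simple $\cA$-modules, each of dimension at least $(p-1)/2$. So there are at most
$(p+1)^{2D/(p-1)}\le5^D$ isomorphism types of modules of dimension $D$. The algebra
$\cA$ is a product of matrix algebras $M_r(\FF)$. A right ideal of $M_r(\FF)$
corresponds to a subspace of $\FF^r$, of dimension $j$ say. It has $(\#\FF)^{jr}$
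elements, and there are at most $(\#\FF)^{jr}$ such subspaces. So each type accounts
for at most $5^D$ ideals.

Hence at most $5^{(K+2)D}$ vectors $a$ have $\dim I_a=D$. The probability that some
pair $(a,z)$ fails is at most $(\#V_0)\sum_{D\ge1}5^{(2-\beta k/8)D}$, which is less
than $1$ for large $k$. If no pair fails, then $a\mapsto a\Phi$ is injective, and
$\cC$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{th_main}}\label{se_proof}

Write $B=\Gamma\backslash T$, and assume, as we may, that $\rho+\epsilon<d$.

\subsection{Choice of Parameters}

We make the following choices in order.
\begin{enumerate}
\item Choose $\eta>0$ so that $\nu=e^{3\eta}\sqrt q$ satisfies
$\nu+q/\nu\le\rho+\epsilon/3$. Choose an integer $r$ with $2d/r^2\le\epsilon/3$.
\item Choose a Galois cover $Z_0=N_0\backslash T$ of $B$ whose girth is large enough
for Lemma~\ref{le_cover} with $\epsilon/3$ in place of $\epsilon$. Put
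$P=[\Gamma:N_0]$ and $V_0=V_{Z_0}$. Choose $\beta>0$ with
$\beta d^{r+2}(\#V_0)\le\epsilon/3$.
\item Let $p\equiv2\pmod5$ be a large prime, and let $Z=N_1\backslash T$ be the cover
of $Z_0$ given by Lemma~\ref{le_cover}. Put $L=\lfloor2s/5\rfloor$. Then $L$ is of
order $\log p$, and $Z$ has girth greater than $5L$.
\item Choose $J\ge2$, independent of $p$, so that
$2\log\bigl((\#V_0)p^{3P}\bigr)\le\eta(J-1)L$ for all large $p$.
\item Put $m=\lfloor c_3L\rfloor$, where $c_3\in(0,1/2)$ is a constant with
$40c_3PJ^2\log d\le\eta/2$. Put $k=\lceil e^{\eta m/2}\rceil$ and $k'=k(\#V_0)$.
\end{enumerate}
For large $p$ we then have
\begin{equation}\label{eq_params}
(L^4d^{40m})^{PJ^2}\le e^{\eta L},\qquad
40k'm^3q^{m/2}\le(e^\eta\sqrt q)^m .
\end{equation}

Let $\cC$ be the space of functions $V_Z\to\FF_5^k$ given by Lemma~\ref{le_code}.
Let $\tau$ be given by Lemma~\ref{le_table}, and write its values as
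$\tau(u)=(\tau_z(u))_{z\in V_0}$ with $\tau_z(u)\in\FF_5^k$. Each $f\in\cC$ defines a
phase function on $Z$ by
\[
\theta_f(u)=\bigl\langle f(v),\tau_{z(v)}([u])\bigr\rangle,
\]
where $v$ is the centre of $u$, $z(v)$ is its image in $Z_0$, and $[u]$ is the image
of $u$ in $B$. This is linear in $f$, and $\theta_f(hu)=\theta_{f\circ h}(u)$ for each
deck transformation $h\in\Sigma$.

\subsection{The Covers}

Let $\phi\colon T\to Z$ be the projection. Let $\gamma_1,\ldots,\gamma_P$ represent
$\Gamma/N_0$, and put $\phi_i=\phi\circ\gamma_i$. Since $N_1$ is normal in $N_0$, for
each $\delta\in\Gamma$ we have
\begin{equation}\label{eq_equivariant}
\phi_i\circ\delta=h_i\circ\phi_{i'}
\end{equation}
for some $h_i\in\Sigma$ and some permutation $i\mapsto i'$. The subgroup
$N_2=\bigcap_i\gamma_i^{-1}N_1\gamma_i$ is normal in $\Gamma$. The $\phi_i$ factor
through $G=N_2\backslash T$, and $\#V_G\le(\#V_0)p^{3P}$.

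For $\mathbf f=(f_1,\ldots,f_P)\in\cC^P$, apply Subsection~\ref{su_weyl} to the maps
$\phi_i$ and the phase functions $\theta_{f_i}$. This gives $h(w)$, which does not
depend on $\mathbf f$, and $a_{\mathbf f}(w)$, which is linear in $\mathbf f$. Both
make sense for walks in $T$, and neither changes when a backtrack is deleted.
Moreover,
\begin{equation}\label{eq_cocycle}
a_{\mathbf f}(ww')=a_{\mathbf f}(w)+a_{\mathbf f}(w')+\omega(h(w),h(w')),\qquad
a_{\mathbf f}(w^{-1})=-a_{\mathbf f}(w).
\end{equation}

For $\gamma\in N_2$, let $w_\gamma$ be a walk in $T$ from a vertex $o$ to $\gamma o$.
The map $\gamma\mapsto h(w_\gamma)$ is a homomorphism that does not depend on $o$.
Let $N_3$ be its kernel. By \eqref{eq_cocycle}, on $N_3$ the map
$\gamma\mapsto a_{\mathbf f}(w_\gamma)$ is a homomorphism that does not depend on
$o$. Let $N_4\subset N_3$ be the common kernel of these maps over all
$\mathbf f\in\cC^P$.

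Let $\delta\in\Gamma$. By \eqref{eq_equivariant}, $h(\delta w)=0$ if and only if
$h(w)=0$. By \eqref{eq_equivariant} and the invariance of $\cC$, we have
$a_{\mathbf f}(\delta w)=a_{\mathbf f'}(w)$, where $\mathbf f'\in\cC^P$ is given by
$f'_{i'}=f_i\circ h_i$. Since $\delta w_\gamma$ goes from $\delta o$ to
$(\delta\gamma\delta^{-1})\delta o$, it follows that $N_3$ and $N_4$ are normal in
$\Gamma$. We set
\[
Y=N_3\backslash T,\qquad X=N_4\backslash T .
\]
Both cover $Z$, so their girth tends to infinity with $p$.

\subsection{The New Eigenvalues}

Every nontrivial character of $N_3/N_4$ has the form
$\gamma\mapsto\zeta^{a_{\mathbf f}(w_\gamma)}$ with $\mathbf f\ne0$. So every new
eigenvalue of $X\to Y$ is, for some $\mathbf f\ne0$, an eigenvalue of $A_T$ on the
space
\[
\mathcal F_{\mathbf f}=\bigl\{F\colon V_T\to\CC\ \bigm|\
F(\gamma v)=\zeta^{a_{\mathbf f}(w_\gamma)}F(v)\text{ for all }\gamma\in N_3\bigr\}.
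\]
Fix $\mathbf f\ne0$, and let $U$ be its Weyl connection on $G$. The trace of $A_T^j$
on $\mathcal F_{\mathbf f}$ is $[N_2:N_3]$ times the sum of $\zeta^{a_{\mathbf f}(w)}$
over the closed walks $w$ of length $j$ in $G$ with $h(w)=0$. By \eqref{eq_weyl},
and since $\tr W_x=0$ for $x\ne0$, the trace of $A_U^j$ is $\#C$ times the same sum.
These two self-adjoint operators therefore have the same set of eigenvalues. It
remains to prove that
\begin{equation}\label{eq_goal}
\|A_U\|\le\rho+\epsilon .
\end{equation}

Choose $i_0$ with $f_{i_0}\ne0$. Let $S_Z\subset V_Z$ be the zero set of $f_{i_0}$, and
let $S=\phi_{i_0}^{-1}(S_Z)\subset V_G$. We bound $A_U$ separately away from $S$ and
near $S$.

\emph{Away from $S$.} The group $\Gamma/N_0$ acts freely on $V_0$. So for each
$v\in V_G$ the points $z(\phi_iv)$, $1\le i\le P$, are distinct. Define
$s(v)\in(\FF_5^k)^{V_0}$ to have component $f_i(\phi_iv)$ at $z(\phi_iv)$ for each $i$,
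and $0$ elsewhere. A window $u$ of $G$ with centre $v$ then has total phase
\[
\theta(u)=\sum_i\theta_{f_i}(\phi_iu)=\bigl\langle s(v),\tau([u])\bigr\rangle ,
\]
and $s(v)\ne0$ for $v\notin S$. Thus, for $\mu$ in $G'=G[V_G\setminus S]$, the matrix
$M_\mu$ is one of those in Lemma~\ref{le_table}. By \eqref{eq_params} and the choice
of $J$, Theorem~\ref{th_transpose} bounds the Hashimoto spectral radius on $G'$ by
$e^{3\eta}\sqrt q=\nu$. By Lemma~\ref{le_ihara}, the compression of $A_U$ to
$V_G\setminus S$ has norm at most $\rho+\epsilon/3$.

\emph{Near $S$.} Let $S_Z^+$ be the set of vertices within distance $r$ of $S_Z$, and
let $S^+=\phi_{i_0}^{-1}(S_Z^+)$. We have
$\#S_Z^+\le\beta d^{r+1}(\#V_0)(\#\Sigma)$. So Lemma~\ref{le_small}, applied to
$Z\to Z_0$, gives $\|A_{Z[S_Z^+]}\|\le\rho+2\epsilon/3$. The graph $G[S^+]$ is a finite
cover of $Z[S_Z^+]$, and so has the same spectral radius. Hence the compression of
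$A_U$ to $S^+$ has norm at most $\rho+2\epsilon/3$.

We combine these bounds by the usual IMS localization. Put
\[
\vartheta(v)=\frac\pi2\min\bigl(1,{\rm dist}(v,S)/r\bigr),\qquad
\chi_1=\cos\vartheta,\qquad\chi_2=\sin\vartheta .
\]
Then $\chi_1$ is supported in $S^+$, $\chi_2$ vanishes on $S$, and
$\chi_1^2+\chi_2^2=1$. The operator $A_U-\chi_1A_U\chi_1-\chi_2A_U\chi_2$ has the
entry $\bigl(1-\cos(\vartheta(e^-)-\vartheta(e^+))\bigr)U_e$ on the edge $e$, so its
norm is at most $2d/r^2\le\epsilon/3$. For a unit vector $\xi$ we get
\[
|\langle\xi,A_U\xi\rangle|
\le(\rho+2\epsilon/3)\bigl(\|\chi_1\xi\|^2+\|\chi_2\xi\|^2\bigr)+\epsilon/3
=\rho+\epsilon .
\]
This proves \eqref{eq_goal}, and with it part~(2) of the theorem.

\subsection{The Degrees}

If $\mathbf f\ne0$, then $d$ is not an eigenvalue on $\mathcal F_{\mathbf f}$, by
\eqref{eq_goal}. So $\mathcal F_{\mathbf f}$ does not contain the constant functions,
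and $a_{\mathbf f}$ is a nonzero homomorphism on $N_3$. Therefore
$[N_3:N_4]=(\#\cC)^P$, and $n=[\Gamma:N_4]$ satisfies
\[
\log n\ge\lfloor\beta k/8\rfloor(\#\Sigma).
\]
Now $k$ is at least a fixed positive power of $p$, and $\#\Sigma\le p^3$. Hence
$\log n\ge(\#\Sigma)^{1+c'}$ for a constant $c'>0$ and all large $p$.

On the other hand, $N_2/N_3$ embeds in $C=C_1(Z)^P$, and $Z$ has
$d(\#V_0)(\#\Sigma)/2$ edges. So
\[
\log\#V_Y\le\log\#V_G+\tfrac12Pd(\#V_0)(\#\Sigma)\log5=O(\#\Sigma).
\]
Part~(1) follows, for any $c<c'/(1+c')$ and all large $p$. There are infinitely many
primes $p\equiv2\pmod5$, and this completes the proof of Theorem~\ref{th_main}.
\qed

\begin{thebibliography}{99}

\bibitem{ACKM} N.~Agarwal, K.~Chandrasekaran, A.~Kolla, and V.~Madan,
\emph{On the expansion of group-based lifts}, arXiv:1311.3268.

\bibitem{BHY} R.~Bauerschmidt, J.~Huang, and H.-T.~Yau,
\emph{Local Kesten--McKay law for random regular graphs},
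Comm. Math. Phys. \textbf{369} (2019).

\bibitem{BM} L.~Bazzi and S.~Mitter,
\emph{Some randomized code constructions from group actions},
IEEE Trans. Inform. Theory \textbf{52} (2006).

\bibitem{BC} C.~Bordenave and B.~Collins,
\emph{Eigenvalues of random lifts and polynomials of random permutation matrices},
Ann. of Math. \textbf{190} (2019).

\bibitem{BG} J.~Bourgain and A.~Gamburd,
\emph{Uniform expansion bounds for Cayley graphs of ${\rm SL}_2(\FF_p)$},
Ann. of Math. \textbf{167} (2008).

\bibitem{CGTV} C.-F.~Chen, J.~Garza-Vargas, J.~Tropp, and R.~van Handel,
\emph{A new approach to strong convergence}, arXiv:2405.16026.

\bibitem{Fri03} J.~Friedman,
\emph{Relative expanders or weakly relatively Ramanujan graphs},
Duke Math. J. \textbf{118} (2003).

\bibitem{Fri08} J.~Friedman,
\emph{A proof of Alon's second eigenvalue conjecture and related problems},
Mem. Amer. Math. Soc. \textbf{195} (2008).

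\bibitem{FK} J.~Friedman and D.~Kohler,
\emph{On the relativized Alon second eigenvalue conjecture VI: Sharp bounds for
Ramanujan base graphs}, arXiv:1911.05775.

\bibitem{GHSSV} A.~Gamburd, S.~Hoory, M.~Shahshahani, A.~Shalev, and B.~Vir\'ag,
\emph{On the girth of random Cayley graphs},
Random Structures Algorithms \textbf{35} (2009).

\bibitem{GK} K.~Golubev and A.~Kamber,
\emph{Cutoff on graphs and the Sarnak--Xue density of eigenvalues},
arXiv:1905.11165.

\bibitem{HPS} C.~Hall, D.~Puder, and W.~Sawin,
\emph{Ramanujan coverings of graphs}, Adv. Math. \textbf{323} (2018).

\bibitem{vH} R.~van Handel,
\emph{The strong convergence phenomenon}, arXiv:2507.00346.

\bibitem{Hua} H.~Huang,
\emph{Induced subgraphs of hypercubes and a proof of the sensitivity conjecture},
Ann. of Math. \textbf{190} (2019).

\bibitem{HMY} J.~Huang, T.~McKenzie, and H.-T.~Yau,
\emph{Ramanujan property and edge universality of random regular graphs},
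arXiv:2412.20263.

\bibitem{JMOPT} F.~G.~Jeronimo, T.~Mittal, R.~O'Donnell, P.~Paredes, and
M.~Tulsiani, \emph{Explicit abelian lifts and quantum LDPC codes},
arXiv:2112.01647.

\bibitem{JMRW} F.~G.~Jeronimo, T.~Mittal, S.~Roy, and A.~Wigderson,
\emph{Almost Ramanujan expanders from arbitrary expanders via operator
amplification}, arXiv:2209.07024.

\bibitem{LPS} A.~Lubotzky, R.~Phillips, and P.~Sarnak,
\emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988).

\bibitem{Mar} G.~A.~Margulis,
\emph{Explicit group-theoretic constructions of combinatorial schemes and their
applications in the construction of expanders and concentrators},
Problems Inform. Transmission \textbf{24} (1988).

\bibitem{Mes} R.~Meshulam,
\emph{An uncertainty inequality for groups of order $pq$},
European J. Combin. \textbf{13} (1992).

\bibitem{Mor} M.~Morgenstern,
\emph{Existence and explicit constructions of $q+1$ regular Ramanujan graphs for
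every prime power $q$}, J. Combin. Theory Ser. B \textbf{62} (1994).

\bibitem{Par} F.~Parraud,
\emph{The tail probability of the norm of polynomials in random permutations},
arXiv:2612.40313.

\bibitem{RS} I.~Rivin and N.~T.~Sardari,
\emph{Quantum chaos on random Cayley graphs of ${\rm SL}_2[\ZZ/p\ZZ]$},
arXiv:1705.02993.

\bibitem{Tro} J.~A.~Tropp,
\emph{User-friendly tail bounds for sums of random matrices},
Found. Comput. Math. \textbf{12} (2012).

\end{thebibliography}

\end{document}
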